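\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\boldsymbol}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\diag}{\textup{diag}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{Eigenvector Conditioning of Gauss-Divisible Matrices:\\ Sharp Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the eigenvector condition number $\kappa_V$ of $A+\gamma N^{-1/2}G$, where $A$ is an $N\times N$ matrix of norm at most one, $\gamma\leq1$ and $G$ is a complex Ginibre matrix. We first show that $\kappa_V=O(N\sqrt{\log N}/\gamma)$ in probability for every $A$. This improves the bound $O(N^{3/2}/\gamma)$ by which Banks, Kulkarni, Mukherjee and Srivastava proved Davies' conjecture. We then construct matrices $A$ for which $\kappa_V\geq cN/\gamma$, so that the worst-case exponent of $N$ is exactly one. For the Ginibre matrix itself the exponent is $3/4$: we prove that $\P(\kappa_V(G)\leq xN^{3/4})\to\exp(-4/(3x^4))$, and obtain the Fr\'echet law for the largest eigenvector overlap predicted by Bourgade and Dubach.
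\end{abstract}

\section{Introduction}
A linear evolution or a numerical algorithm governed by a non-normal matrix $M$ can behave very differently from what the eigenvalues of $M$ suggest. The discrepancy is controlled by the eigenvector condition number
\begin{align}
    \kappa_V(M)&=\inf\left\{\|V\|\,\|V^{-1}\|:V^{-1}MV\text{ is diagonal}\right\},
\end{align}
which bounds the ratio of $\|f(M)\|$ to the maximum of $|f|$ on the spectrum. It can be arbitrarily large, and one would like to know how far a small perturbation can reduce it. The most natural perturbation gives the Gauss-divisible matrix
\begin{align}
    A_\gamma&=A+\frac{\gamma}{\sqrt N}G,
\end{align}
where $A$ is deterministic and $G$ is an $N\times N$ complex Ginibre matrix, i.e. its entries are independent with density $\pi^{-1}e^{-|z|^2}$.

Davies \cite{Dav} conjectured, in an equivalent form, that every $A$ with $\|A\|\leq1$ lies within distance $\delta\in(0,1)$ of a matrix with $\kappa_V\leq C_N/\delta$. Banks, Kulkarni, Mukherjee and Srivastava \cite{BKMS} proved this with $C_N=O(N^{3/2})$ by showing that $\kappa_V(A_\gamma)=O(N^{3/2}/\gamma)$. Gaussian regularisation subsequently became the first step of the diagonalisation algorithm in \cite{BGKS1}. The proof in \cite{BKMS} combines two inequalities for the condition numbers $\kappa_j$ of the individual eigenvalues $z_j$:
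\begin{align}
    \E\sum_{z_j\in\Omega}\kappa_j^2\leq\frac{N^2\,\textup{area}(\Omega)}{\pi\gamma^2},\qquad\kappa_V^2\leq N\sum_j\kappa_j^2.\label{eq:BKMS}
\end{align}
The first has the correct order by the computation of Chalker and Mehlig \cite{CM}. Analogues for real or non-Gaussian noise were obtained in \cite{BGKS2,JSS,EJ}, and a lower bound of order $N^{1/2-\epsilon}$ for $\kappa_j$ in the bulk was proven in \cite{CEHS}. The second inequality ignores the angles between eigenvectors, and so these results leave open the true dependence of $\kappa_V(A_\gamma)$ on $N$.

To our knowledge the order of $\kappa_V$ has not been determined even for $A=0$. In that case the law of a single $\kappa_j$ was found by Bourgade and Dubach \cite{BD} and by Fyodorov \cite{Fyo}, and the angle between two eigenvectors was studied in \cite{BZ,BD,CEX}. On the basis of the tail of this law, Bourgade and Dubach predicted that the largest overlap $\kappa_j^2$ in a bulk region is of order $N^{3/2}$ with Fr\'echet fluctuations.

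Here we determine the exponent of $N$ both in the worst case and for $A=0$. Our starting point is the partial Schur decomposition of a Gauss-divisible matrix, as used by Maltsev and Osman \cite{MO} and Osman \cite{Osm} to prove bulk universality (it was applied to Ginibre overlaps in \cite{Fyo}). Splitting off one eigenvector leaves a smaller Gauss-divisible matrix, weighted by the squared modulus of its characteristic polynomial. In \cite{MO,Osm} this weight is evaluated asymptotically, which requires local laws for $A$. We observe that for upper bounds it need not be evaluated, because a weight $|h|^2$ with $h$ holomorphic cannot raise the maximum of a Gaussian density. This gives a bound on pairs of eigenvectors with no assumption on $A$. The lower bound comes from the second moment of the characteristic polynomial. For $A=0$ we iterate the decomposition and show that $\kappa_V$ is determined by a few nearly colliding eigenvalues.

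\paragraph{Notation}
We write $\mbf{M}_N$ for the complex $N\times N$ matrices, $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The open unit disc is $\mbb{D}$, and $dz$ is Lebesgue measure except in contour integrals. The letters $C,c$ denote positive constants, and ``with high probability'' means with probability tending to one. The random matrices below have simple spectrum almost surely. For an eigenvalue $z_j$ we denote by $\mbf{r}_j$ and $\mbf{l}_j$ unit right and left eigenvectors, and set
\begin{align}
    P_j=\frac{\mbf{r}_j\mbf{l}_j^*}{\mbf{l}_j^*\mbf{r}_j},\qquad\kappa_j=\|P_j\|=\|P_j\|_2,\qquad d_j=\min_{i\neq j}|z_i-z_j|.
\end{align}
Thus $P_j$ is the residue of $(\zeta-M)^{-1}$ at $\zeta=z_j$.

\begin{theorem}\label{thm1}
Let $N\geq2$, $A\in\mbf{M}_N$ and $\gamma,R>0$. Then
\begin{align}
    \E\left[\kappa_V(A_\gamma)^2\,1_{\|A_\gamma\|\leq R}\right]&\leq(51+5\log N)\frac{N^2R^2}{\gamma^2}.
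\end{align}
\end{theorem}
In view of the standard bound $\P(\|G\|>4\sqrt N)\leq e^{-N}$, one can take $R=\|A\|+4\gamma$. In particular, choosing $\gamma=\delta/4$ shows that Davies' conjecture holds with $C_N=O(N\sqrt{\log N})$. The next result shows that Theorem \ref{thm1} is optimal up to the logarithm.

\begin{theorem}\label{thm2}
There are absolute constants $C$ and $N_0$ with the following property. If $N\geq N_0$, $0<\epsilon<1$ and $2^{-N/4}\leq\gamma\leq\epsilon/\log N$, then there is an $A\in\mbf{M}_N$ with $\|A\|\leq1$ such that
\begin{align}
    \P\left(\kappa_V(A_\gamma)\geq\frac{\epsilon N}{16\gamma}\right)&\geq1-C\epsilon^2.
\end{align}
\end{theorem}
We do not know whether the factor $\sqrt{\log N}$ between the two bounds can be removed. Note also that Theorem \ref{thm2} concerns Gaussian noise, and does not exclude that a perturbation adapted to $A$ gives a smaller constant in Davies' problem. For $A=0$ we can identify the limiting distribution.

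\begin{theorem}\label{thm3}
Let $z_j$ and $\kappa_j$ refer to the Ginibre matrix $G$. For any $x>0$ and any open $\Omega\subset\mbb{C}$ whose boundary has measure zero,
\begin{align}
    \lim_{N\to\infty}\P\left(\kappa_j\leq xN^{3/4}\text{ for all }z_j\in\sqrt N\,\Omega\right)&=\exp\left\{-\frac{1}{4\pi x^4}\int_{\Omega\cap\mbb{D}}(1-|u|^2)^2du\right\}.\label{eq:frechet}
\end{align}
Moreover, $\kappa_V(G)/\max_j\kappa_j\to2$ in probability, and
\begin{align}
    \lim_{N\to\infty}\P\left(\kappa_V(G)\leq xN^{3/4}\right)&=\exp\left\{-\frac{4}{3x^4}\right\}.\label{eq:kappaVlaw}
\end{align}
\end{theorem}

\section{Preliminaries}
We collect here the tools needed later. The first lemma is deterministic.
\begin{lemma}\label{lem:det}
Let $M$ have simple spectrum. For any unit vectors $\mbf{x},\mbf{y}$,
\begin{align}
    \kappa_V(M)\geq\sum_j|\mbf{x}^*P_j\mbf{y}|,\qquad\kappa_V(M)\geq2\max_j\kappa_j-1,\label{eq:lower}
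\end{align}
and
\begin{align}
    \kappa_V(M)^2&\leq\Big\|\sum_j\kappa_j\mbf{r}_j\mbf{r}_j^*\Big\|\cdot\Big\|\sum_j\kappa_j\mbf{l}_j\mbf{l}_j^*\Big\|.\label{eq:upper}
\end{align}
\end{lemma}
\begin{proof}
If $|\epsilon_j|=1$, then $\sum_j\epsilon_jP_j=V\diag(\epsilon_j)V^{-1}$ for every eigenvector matrix $V$, so its norm is at most $\kappa_V$. Aligning the phases of $\epsilon_j\mbf{x}^*P_j\mbf{y}$ gives the first bound, and the matrix $2P_j-1$ gives the second. For \eqref{eq:upper}, let $V$ have columns $\sqrt{\kappa_j}\mbf{r}_j$. The rows of $V^{-1}$ are then $\sqrt{\kappa_j}\mbf{l}_j^*$ up to phases, and the two sums are $VV^*$ and $(V^{-1})^*V^{-1}$.
\end{proof}

For each unit vector $\mbf{v}\in\mbb{C}^N$ choose measurably a unitary $U$ with first column $\mbf{v}$. A matrix with $M\mbf{v}=z\mbf{v}$ has the partial Schur decomposition
\begin{align}
    M&=U\begin{pmatrix}z&\mbf{w}^*\\0&M'\end{pmatrix}U^*,\qquad\mbf{w}\in\mbb{C}^{N-1},\quad M'\in\mbf{M}_{N-1}.\label{eq:schur}
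\end{align}
The Jacobian of this change of variables is well known, see \cite{Fyo} or \cite[Section 2]{MO}.
\begin{lemma}\label{lem:schur}
Let $M$ have density $\rho$ and let $F\geq0$ be measurable. Then
\begin{align}
    \E\sum_iF(M,z_i)&=c_N\int F(M,z)\,\rho(M)\,|\det(M'-z)|^2\,dM'\,d\mbf{w}\,dS(\mbf{v})\,dz,
\end{align}
where on the right $M$ is given by \eqref{eq:schur}, $dS$ is the surface measure on the sphere and $c_N$ depends only on $N$.
\end{lemma}

We also use a classical second moment computation.
\begin{lemma}\label{lem:second}
If $Y\in\mbf{M}_N$ and $\|Y\|_2\leq1/2$, then $\E|\det(1-YG)-1|^2\leq2\|Y\|_2^2$.
\end{lemma}
\begin{proof}
By unitary invariance we may assume that $Y=\diag(y_1,...,y_N)$. The principal minors of $G$ are orthogonal in $L^2$, and those of order $k$ have second moment $k!$. Hence the expectation equals $\sum_{k\geq1}k!\sum_{|I|=k}\prod_{i\in I}|y_i|^2\leq\sum_{k\geq1}\|Y\|_2^{2k}$.
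\end{proof}

The remaining results are needed only for Theorem \ref{thm3}. For the following facts see \cite[Chapters 4 and 6]{HKPV} and \cite{ST}.
\begin{lemma}\label{lem:ginibre}
\textup{(a)} The eigenvalues of $G$ have correlation functions $\rho^{(k)}_N(\mbf{z})=\det[K_N(z_a,z_b)]$, where
\begin{align}
    K_N(z,w)&=\frac1\pi e^{-(|z|^2+|w|^2)/2}e_N(z\bar w),\qquad e_N(x)=\sum_{n=0}^{N-1}\frac{x^n}{n!}.
\end{align}

\textup{(b)} Conditionally on distinct points $w_1,...,w_k$ being eigenvalues, the other eigenvalues form a determinantal process. Its kernel $K_N^{\mbf{w}}$ is the Schur complement of $K_N$ with respect to $w_1,...,w_k$. Equivalently, it is the kernel of the orthogonal projection onto the functions $q(z)e^{-|z|^2/2}$, where $q$ is a polynomial of degree less than $N$ vanishing at each $w_a$.

\textup{(c)} List the eigenvalues in any order, which may depend on them. Conditionally on the eigenvalues, $G$ is unitarily equivalent to an upper triangular matrix $T$ with this diagonal and independent standard complex Gaussian entries above it.
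\end{lemma}
Fischer's inequality for positive semi-definite matrices gives $\rho_N^{(k+l)}\leq\rho_N^{(k)}\otimes\rho_N^{(l)}$. The same holds for any determinantal process with a Hermitian kernel $K$, and implies for $f\geq0$ that
\begin{align}
    \E\prod_j(1+f(z_j))\leq\exp\int f(z)K(z,z)dz,\qquad\textup{Var}\sum_jf(z_j)\leq\int f(z)^2K(z,z)dz.\label{eq:dpp}
\end{align}

Lastly we state the matrix Freedman inequality \cite{Tro}.
\begin{lemma}\label{lem:freedman}
Let $Z_k$ be a finite sequence of Hermitian $n\times n$ martingale differences with $\|Z_k\|\leq\beta$ and $\|\sum_k\E_{k-1}Z_k^2\|\leq v$. Then the largest eigenvalue of $\sum_kZ_k$ is at least $t$ with probability at most $n\exp\{-t^2/(2v+2\beta t/3)\}$.
\end{lemma}

\section{Properties of $\mc{T}_n$}
Let $\mc{T}_n$ be the class of probability measures on $\mbf{M}_n$ with density proportional to
\begin{align}
    |h(M)|^2e^{-\|M-A\|_2^2},
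\end{align}
where $A\in\mbf{M}_n$ and $h$ is a non-zero holomorphic polynomial in the entries of $M$. This class is preserved by unitary conjugation. In this section we prove two bounds which are uniform over $\mc{T}_n$.

Both rest on the reproducing kernel bound
\begin{align}
    |q(w)|^2e^{-|w|^2}&\leq\frac1\pi\int|q(z)|^2e^{-|z|^2}dz\label{eq:fock}
\end{align}
for polynomials $q$, which follows from the orthogonality of monomials and the Cauchy--Schwarz inequality. It shows that a probability density on $\mbb{C}$ proportional to $|q(\tau)|^2e^{-|\tau-\tau_0|^2}$ is bounded by $1/\pi$.

For $h=1$, the proof of the first lemma is a combination of the conditioning argument of Sankar, Spielman and Teng \cite{SST} with the limiting area argument of \cite{BKMS}. What matters for us is that it is unaffected by $h$.
\begin{lemma}\label{lem:tilt}
Let the law of $M$ belong to $\mc{T}_n$. For any $\mbf{x}\in\mbb{C}^n$ and measurable $f\geq0$,
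\begin{align}
    \E\sum_j\|\mbf{x}^*P_j\|^2f(z_j)&\leq\frac{\|\mbf{x}\|^2}{\pi}\int f(z)dz.
\end{align}
\end{lemma}
\begin{proof}
We may assume that $\mbf{x}=\mbf{e}_1$. Fix $\zeta\in\mbb{C}$. Let $\mbf{m}$ be the first column of $M$ and $\mbf{c}^T$ the first row of the adjugate of $\zeta-M$. The vector $\mbf{c}$ does not depend on $\mbf{m}$ and is almost surely non-zero. Expanding the determinant along the first column gives
\begin{align*}
    \frac{1}{\|\mbf{e}_1^*(\zeta-M)^{-1}\|}&=\frac{|\det(\zeta-M)|}{\|\mbf{c}\|}=\left|\frac{\zeta c_1}{\|\mbf{c}\|}-\tau\right|,\qquad\tau=\frac{\mbf{c}^T\mbf{m}}{\|\mbf{c}\|}.
\end{align*}
Condition on the other columns and on the component $\mbf{m}^\perp$ of $\mbf{m}$ orthogonal to $\bar{\mbf{c}}$. Since $\mbf{m}=\tau\bar{\mbf{c}}/\|\mbf{c}\|+\mbf{m}^\perp$, the function $h(M)$ becomes a polynomial in $\tau$, and by \eqref{eq:fock} the conditional density of $\tau$ is at most $1/\pi$. Therefore
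\begin{align*}
    \P\left(\|\mbf{e}_1^*(\zeta-M)^{-1}\|>1/\epsilon\right)&\leq\epsilon^2.
\end{align*}
Near $z_j$ we have $\mbf{e}_1^*(\zeta-M)^{-1}=\mbf{e}_1^*P_j/(\zeta-z_j)+O(1)$. Thus for any open set $\Omega$,
\begin{align*}
    \pi\sum_{z_j\in\Omega}\|\mbf{e}_1^*P_j\|^2&\leq\liminf_{\epsilon\to0}\epsilon^{-2}\,\textup{area}\left\{\zeta\in\Omega:\|\mbf{e}_1^*(\zeta-M)^{-1}\|>1/\epsilon\right\}.
\end{align*}
Fatou's lemma and Fubini's theorem give the claim for $f=1_\Omega$. The general case follows from the outer regularity of Lebesgue measure and monotone convergence.
\end{proof}

The second lemma controls eigenvalues with a very close neighbour. The power of $N$ is unimportant, but we need the bound to be independent of $\|A\|$ in order to avoid a factor $\log(1/\gamma)$ in Theorem \ref{thm1}.
\begin{lemma}\label{lem:close}
Let the law of $M$ belong to $\mc{T}_N$. For any $\delta>0$,
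\begin{align}
    \E\sum_j\kappa_j^2\,1_{d_j\leq\delta}&\leq48N^5\delta^2.
\end{align}
\end{lemma}
\begin{proof}
Since $\kappa_j^2=\sum_{a,b}|(P_j)_{ba}|^2$, it suffices to bound the contribution of each $(a,b)$ by $48N^3\delta^2$. Condition on all entries except $\tau=M_{ab}$, whose density is then at most $1/\pi$. We have
\begin{align*}
    \det(\zeta-M)=p(\zeta)-\tau q(\zeta),\qquad(P_j)_{ba}=\frac{q(z_j)}{p'(z_j)-\tau q'(z_j)},
\end{align*}
where the polynomials $p,q$ do not depend on $\tau$ and $\deg q<\deg p=N$. Only eigenvalues with $q(z_j)\neq0$ contribute, so we may assume that $q\not\equiv0$. With $g=p/q$, these eigenvalues satisfy $g(z_j)=\tau$ and $(P_j)_{ba}=1/g'(z_j)$.

Let $\mc{Z}$ be the set of zeros of $q\cdot(p'q-pq')$. It has at most $3N$ elements, and $g'$ is a non-zero constant times a product of at most $4N$ factors $(\zeta-\zeta_k)^{\pm1}$ with $\zeta_k\in\mc{Z}$. Suppose that $\textup{dist}(z_j,\mc{Z})>4N\delta$. On the disc $|\zeta-z_j|\leq\delta$, the argument of each factor differs from its value at the centre by less than $\arcsin(1/(4N))\leq\pi/(8N)$. Hence $g'(\zeta)/g'(z_j)$ has positive real part, and integration along segments shows that $g$ is injective on the disc. As $q$ does not vanish there, the disc contains no other eigenvalue, i.e. $d_j>\delta$.

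It follows that only eigenvalues in $W=\{\zeta:\textup{dist}(\zeta,\mc{Z})\leq4N\delta\}$ contribute. Changing variables to $\zeta$, we bound the conditional expectation by
\begin{align*}
    \frac1\pi\int\sum_{\zeta\in W:\,g(\zeta)=\tau}\frac{d\tau}{|g'(\zeta)|^2}&=\frac{\textup{area}(W)}{\pi}\leq3N(4N\delta)^2.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm1}}
Since $\kappa_V$ is invariant under scaling, we may multiply $A_\gamma$ and $R$ by $\sqrt N/\gamma$. Thus we have to show that $M=A+G$ satisfies
\begin{align}
    \E\left[\kappa_V(M)^2\,1_{\|M\|\leq R}\right]&\leq(51+5\log N)NR^2\label{eq:goal}
\end{align}
for all $A$ and $R$. Define
\begin{align}
    \Sigma(M)&=\sum_{i,j}\kappa_j^2|\mbf{r}_i^*\mbf{r}_j|^2=\sum_{i,j}\|\mbf{r}_i^*P_j\|^2.
\end{align}
Using $2\kappa_i\kappa_j\leq\kappa_i^2+\kappa_j^2$ we find
\begin{align*}
    \Big\|\sum_j\kappa_j\mbf{r}_j\mbf{r}_j^*\Big\|_2^2&=\sum_{i,j}\kappa_i\kappa_j|\mbf{r}_i^*\mbf{r}_j|^2\leq\Sigma(M).
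\end{align*}
The same holds for the left eigenvectors with $\Sigma(M^*)$ on the right. Hence \eqref{eq:upper} gives $\kappa_V(M)^2\leq\frac12(\Sigma(M)+\Sigma(M^*))$. As $M^*=A^*+G^*$ is of the same form as $M$, it is enough to prove \eqref{eq:goal} with $\Sigma(M)$ in place of $\kappa_V(M)^2$.

Let $\delta=RN^{-5/2}$ and split $\Sigma=\Sigma_0+\Sigma_1+\Sigma_2$ according to whether $i=j$, $0<|z_i-z_j|\leq\delta$ or $|z_i-z_j|>\delta$. Summing Lemma \ref{lem:tilt} over an orthonormal basis, with $f=1_{|z|\leq R}$, we have
\begin{align}
    \E\left[\Sigma_0\,1_{\|M\|\leq R}\right]&\leq NR^2.\label{eq:S0}
\end{align}
By Lemma \ref{lem:close} and $|\mbf{r}_i^*\mbf{r}_j|\leq1$,
\begin{align}
    \E\Sigma_1&\leq N\cdot48N^5\delta^2=48NR^2.\label{eq:S1}
\end{align}

For $\Sigma_2$ we apply Lemma \ref{lem:schur} to the sum over $i$. Let $A'$ be the lower right $(N-1)\times(N-1)$ block of $U^*AU$. In the coordinates \eqref{eq:schur}, $\|M-A\|_2^2$ is the sum of $\|M'-A'\|_2^2$ and terms that do not involve $M'$. Therefore
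\begin{align}
    \E\sum_iF(M,z_i)&=\int\E'\left[F(M,z)\right]d\nu(z,\mbf{v},\mbf{w}),\label{eq:palm}
\end{align}
where $\E'$ is the expectation over $M'$ with density proportional to
\begin{align*}
    |\det(M'-z)|^2e^{-\|M'-A'\|_2^2},
\end{align*}
and $\nu$ is a positive measure. Taking $F=1$ shows that $\nu$ has total mass $N$, which is all we need to know about it. For each $(z,\mbf{v},\mbf{w})$, the law of $M'$ belongs to $\mc{T}_{N-1}$.

The eigenvalues $z_j\neq z$ of $M$ are those of $M'$. Let $P_j'$ be the spectral projections of $M'$. Taking residues in
\begin{align*}
    \mbf{v}^*(\zeta-M)^{-1}U&=\frac{1}{\zeta-z}\begin{pmatrix}1&\mbf{w}^*(\zeta-M')^{-1}\end{pmatrix}
\end{align*}
gives $\|\mbf{v}^*P_j\|=\|\mbf{w}^*P_j'\|/|z_j-z|$. If $\|M\|\leq R$, then $\|\mbf{w}\|\leq R$ and $|z_j-z|\leq2R$. By \eqref{eq:palm} and Lemma \ref{lem:tilt} we obtain
\begin{align}
    \E\left[\Sigma_2\,1_{\|M\|\leq R}\right]&\leq\int_{\|\mbf{w}\|\leq R}\E'\Big[\sum_{j:\,\delta<|z_j-z|\leq2R}\frac{\|\mbf{w}^*P_j'\|^2}{|z_j-z|^2}\Big]d\nu\nonumber\\
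    &\leq\frac{NR^2}{\pi}\int_{\delta<|\zeta|\leq2R}\frac{d\zeta}{|\zeta|^2}=(2\log2+5\log N)NR^2.\label{eq:S2}
\end{align}
Adding \eqref{eq:S0}, \eqref{eq:S1} and \eqref{eq:S2} gives \eqref{eq:goal}.\qed

\section{Proof of Theorem \ref{thm2}}
We construct a matrix such that one entry of its resolvent has of order $N$ poles, each with residue of order $\epsilon/\gamma$, and then show that most of these residues survive the perturbation. All constants in this section are absolute. We may assume that $\epsilon$ is smaller than any fixed absolute constant, since otherwise the claim is vacuous for large $C$.

For large $N$ we can write $N=\ell_1+s^2+\ell_2$, where $s$ is even, $N/4\leq s^2\leq N/3$ and $\ell_1,\ell_2\geq N/4$. Define $\theta>0$ by $\theta^{-2}=\epsilon N/\gamma$. The assumptions on $\gamma$ give
\begin{align}
    \theta^{-2}\geq N\log N,\qquad2^{-N/4}\leq\theta/2.\label{eq:theta}
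\end{align}
Let $J_\ell\in\mbf{M}_\ell$ have ones on the superdiagonal, the entry $\theta$ in position $(\ell,1)$ and zeros elsewhere. Since $J_\ell^\ell=\theta$, we have
\begin{align}
    \left((\zeta-J_\ell)^{-1}\right)_{ab}&=\frac{1}{\zeta^\ell-\theta}\times\begin{cases}\zeta^{\ell-1-(b-a)},&a\leq b,\\\theta\zeta^{a-b-1},&a>b.\end{cases}\label{eq:Jres}
\end{align}
Let $h=1/(4s)$, and let $D$ be the diagonal matrix with entries $\mu_p=h(p_1+ip_2)$, $p\in\{0,...,s-1\}^2$. Define unit vectors $\mbf{b},\mbf{c}$ by $b_p=1/s$ and $c_p=(-1)^{p_1+p_2}/s$, and set
\begin{align}
    B&=\begin{pmatrix}J_{\ell_1}&\mbf{e}_{\ell_1}\mbf{b}^T&0\\0&D&\mbf{c}\mbf{e}_1^T\\0&0&J_{\ell_2}\end{pmatrix}.
\end{align}
Then $\|B\|\leq2$. We take $A=B/2$, so that $2A_\gamma=B+\sigma G$ with $\sigma=2\gamma/\sqrt N$.

We first estimate $X=(\zeta-B)^{-1}$ on the annuli $\mc{A}_p=\{h/4\leq|\zeta-\mu_p|\leq h/2\}$. These lie in $\{|\zeta|\leq1/2\}$, so by \eqref{eq:theta} we have $\theta/2\leq|\zeta^{\ell_k}-\theta|\leq3\theta/2$. Denote the blocks of $X$ by $X^{kl}$. From \eqref{eq:Jres} and a summation over the lattice we find
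\begin{align*}
    \|X^{11}\|_2+\|X^{33}\|_2\leq C(\theta^{-1}+\sqrt N)\leq C\theta^{-1},\qquad\|X^{22}\|_2\leq C\sqrt{N\log N}.
\end{align*}
The other non-zero blocks are
\begin{align*}
    X^{12}=X^{11}\mbf{e}_{\ell_1}\mbf{b}^TX^{22},\qquad X^{23}=X^{22}\mbf{c}\mbf{e}_1^TX^{33},\qquad X^{13}=u(\zeta)X^{11}\mbf{e}_{\ell_1}\mbf{e}_1^TX^{33},
\end{align*}
where
\begin{align*}
    u(\zeta)&=\frac{1}{s^2}\sum_p\frac{(-1)^{p_1+p_2}}{\zeta-\mu_p}.
\end{align*}
We have $\|\mbf{b}^TX^{22}\|=\|X^{22}\mbf{c}\|=\|X^{22}\|_2/s\leq C\sqrt{\log N}$. To bound $u$, group the indices $p$ into $2\times2$ squares. A square at distance $r\geq h$ from $\zeta$ contributes to the sum a mixed second difference of $1/(\zeta-\mu)$, which is $O(h^2/r^3)$. Each of the boundedly many other squares contributes $O(1/h)$. The sum is therefore $O(1/h)$, and $|u(\zeta)|\leq CN^{-1/2}$. Using \eqref{eq:theta} again, we conclude that on every annulus
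\begin{align}
    \|X\|_2&\leq H:=C_0\theta^{-2}N^{-1/2}=\frac{C_0\epsilon\sqrt N}{\gamma},\label{eq:H}
\end{align}
for an absolute constant $C_0$. Note that $\sigma H=2C_0\epsilon$ and $hH\leq C_0\epsilon/\gamma$.

The corner entry of $X$ is
\begin{align*}
    g_0(\zeta)&=\mbf{e}_1^TX\mbf{e}_N=\frac{u(\zeta)}{(\zeta^{\ell_1}-\theta)(\zeta^{\ell_2}-\theta)}.
\end{align*}
Let $\mc{C}_p$ be the circle of radius $h/3$ centred at $\mu_p$. The only pole of $g_0$ inside $\mc{C}_p$ is $\mu_p$, and so
\begin{align}
    \left|\frac{1}{2\pi i}\oint_{\mc{C}_p}g_0\,d\zeta\right|&\geq\frac{4}{9\theta^2s^2}\geq\frac{\epsilon}{\gamma}.\label{eq:residue}
\end{align}

Now we compare $g_0$ with $g(\zeta)=\mbf{e}_1^T(\zeta-B-\sigma G)^{-1}\mbf{e}_N$. Define $\phi$ and $\psi$ by
\begin{align}
    \frac{\det(\zeta-B-\sigma G+t\mbf{e}_N\mbf{e}_1^T)}{\det(\zeta-B)}&=\phi(\zeta)+t\psi(\zeta).\label{eq:phipsi}
\end{align}
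These functions are holomorphic on the annuli, and $g=\psi/\phi$. For $0\leq t\leq1/(2H)$, the left hand side of \eqref{eq:phipsi} equals
\begin{align*}
    (1+tg_0)\det(1-\sigma X_tG),\qquad X_t=(1+tX\mbf{e}_N\mbf{e}_1^T)^{-1}X,
\end{align*}
and by \eqref{eq:H} we have $|tg_0|\leq1/2$ and $\|X_t\|_2\leq2H$. Applying Lemma \ref{lem:second} with $t=0$ and $t=1/(2H)$ we find
\begin{align*}
    \E\left[|\phi-1|^2+H^{-2}|\psi-g_0|^2\right]&\leq C\epsilon^2,\qquad\zeta\in\mc{A}_p.
\end{align*}
By the mean value inequality on discs of radius $h/12$, the supremum of the expression in brackets over $\mc{C}_p$ is at most $C$ times its average over $\mc{A}_p$. Hence this supremum also has expectation at most $C\epsilon^2$.

Let $\eta=\min(1/2,3/(8C_0))$, and call $p$ good if $|\phi-1|\leq\eta$ and $|\psi-g_0|\leq\eta H$ on $\mc{C}_p$. Each $p$ is good with probability at least $1-C\epsilon^2$. By Markov's inequality, at least half of the indices are good with probability at least $1-2C\epsilon^2$. For good $p$ we have $|g-g_0|=|\psi-g_0\phi|/|\phi|\leq4\eta H$ on $\mc{C}_p$. By \eqref{eq:residue}, the spectral projections of $B+\sigma G$ then satisfy
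\begin{align*}
    \sum_{z_j\text{ inside }\mc{C}_p}|\mbf{e}_1^TP_j\mbf{e}_N|&\geq\left|\frac{1}{2\pi i}\oint_{\mc{C}_p}g\,d\zeta\right|\geq\frac\epsilon\gamma-\frac{4\eta hH}{3}\geq\frac{\epsilon}{2\gamma}.
\end{align*}
The circles bound disjoint discs. Summing over at least $N/8$ good indices and using \eqref{eq:lower} completes the proof.\qed

\section{Proof of Theorem \ref{thm3}}
From now on all eigenvalues and eigenvectors are those of $G$. We begin with two properties of the kernel. The quantity $\pi K_N(z,z)$ is the probability that a Poisson variable of mean $|z|^2$ is less than $N$. Hence $K_N(z,z)\leq1/\pi$, and
\begin{align}
    K_N(\sqrt Nu,\sqrt Nu)&\to\pi^{-1}1_{\mbb{D}}(u)\label{eq:density}
\end{align}
in $L^1(\mbb{C})$, and exponentially fast on compact subsets of $\mbb{D}$. Next, if $k\leq2$ and the points $w_k$ and $\zeta$ are within distance one of $w_1$, then
\begin{align}
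    K_N^{\mbf{w}}(\zeta,\zeta)&\leq C\prod_{a=1}^k|\zeta-w_a|^2.\label{eq:vanish}
\end{align}
Indeed, the left hand side is the maximum of $|q(\zeta)|^2e^{-|\zeta|^2}$ over normalised $q$ as in Lemma \ref{lem:ginibre}(b). By \eqref{eq:fock}, the entire function $v\mapsto q(w_1+v)e^{-\bar w_1v-|w_1|^2/2}$ is bounded by an absolute constant on $|v|\leq2$. Dividing by $\prod_a(w_1+v-w_a)$ and using the maximum principle gives \eqref{eq:vanish}. In particular,
\begin{align}
    \rho_N^{(2)}(z,w)&\leq CK_N(z,z)|z-w|^2,\qquad|z-w|\leq1.\label{eq:rho2}
\end{align}

The proof is based on three lemmas. The first shows that the unit eigenvectors cannot accumulate in any direction.
\begin{lemma}\label{lem:bessel}
With high probability we have
\begin{align}
    \Big\|\sum_j\mbf{r}_j\mbf{r}_j^*\Big\|\leq8\log^5N,\qquad|\mbf{r}_i^*\mbf{r}_j|\leq\frac{\log N}{|z_i-z_j|}\quad\text{for all }i\neq j,
\end{align}
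and the same bounds hold for the left eigenvectors.
\end{lemma}
The second shows that a very large $\kappa_j$ requires a very small gap.
\begin{lemma}\label{lem:moment}
For $0<r\leq1$ we have $\E\sum_j\kappa_j^5\,1_{d_j\geq r}\leq CN^{7/2}/r$.
\end{lemma}
The third gives the joint law of the condition numbers at small gaps. We write $\kappa(w)$ for the condition number of the eigenvalue $w$.
\begin{lemma}\label{lem:asymp}
Fix distinct $u_1,...,u_k\in\mbb{D}$ and non-zero $\omega_1,...,\omega_k\in\mbb{C}$. Let $w_a=\sqrt Nu_a$, $w_a'=w_a+N^{-1/4}\omega_a$ and $\mbf{w}=(w_1,w_1',...,w_k,w_k')$. Then
\begin{align}
    N^{k/2}\rho_N^{(2k)}(\mbf{w})&\to\prod_{a=1}^k\frac{|\omega_a|^2}{\pi^2}.\label{eq:rho2k}
\end{align}
Conditionally on these $2k$ points being eigenvalues, $N^{-3/2}(\kappa(w_a)^2,\kappa(w_a')^2)_{a\leq k}$ converges in distribution to $(Y_a,Y_a)_{a\leq k}$, where
\begin{align}
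    Y_a&=\frac{(1-|u_a|^2)\,\xi_a}{|\omega_a|^2\,\chi_a}.
\end{align}
Here all $\xi_a,\chi_a$ are independent, $\xi_a$ is standard exponential and $\chi_a$ has the $\textup{Gamma}(3)$ law.
\end{lemma}

We prove \eqref{eq:frechet} by factorial moments, as is done for the smallest gaps in \cite{BB,SJ}. By \eqref{eq:rho2} and Fischer's inequality, for $r\leq1$,
\begin{align}
    \P(\text{some eigenvalue has two others within distance }r)&\leq CNr^6.\label{eq:triple}
\end{align}
Fix $L>0$ and let $r=LN^{-1/4}$. Let $\mc{N}_L$ be the number of unordered pairs of eigenvalues with the following properties: their distance is less than $r$; no third eigenvalue is within distance $r$ of either; and at least one of them lies in $\sqrt N\,\Omega$ and has condition number greater than $xN^{3/4}$. The event in \eqref{eq:frechet} is contained in $\{\mc{N}_L=0\}$. By \eqref{eq:triple}, Lemma \ref{lem:moment} and Markov's inequality, the probabilities of the two events differ by at most $C/(Lx^5)+o(1)$.

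Distinct counted pairs are disjoint. Hence the $k$-th factorial moment of $\mc{N}_L$ is
\begin{align*}
    2^{-k}\int_{\max|\omega_a|<L}N^{k/2}\rho_N^{(2k)}(\mbf{w})\,\P\left(\text{all the pairs }\{w_a,w_a'\}\text{ are counted}\,\middle|\,\mbf{w}\right)\prod_{a=1}^kdu_a\,d\omega_a.
\end{align*}
By Fischer's inequality and \eqref{eq:rho2}, the integrand is at most $\prod_aCL^2K_N(w_a,w_a)$. By \eqref{eq:density} we may therefore restrict to $u_a\in\mbb{D}$ and use dominated convergence there. Since $K_N^{\mbf{w}}(\zeta,\zeta)\leq1/\pi$, the condition on third eigenvalues holds with conditional probability tending to one. Lemma \ref{lem:asymp} shows that the moment converges to $m_L^k$, where
\begin{align*}
    m_L&=\frac{1}{2\pi^2}\int_{\Omega\cap\mbb{D}}\int_{|\omega|<L}|\omega|^2\,\P\left(|\omega|^2<\frac{(1-|u|^2)\xi_1}{x^2\chi_1}\right)d\omega\,du.
\end{align*}
Thus $\mc{N}_L$ is asymptotically Poisson and $\P(\mc{N}_L=0)\to e^{-m_L}$. We have $\int_{|\omega|^2<y}|\omega|^2d\omega=\pi y^2/2$, $\E\xi_1^2=2$ and $\E\chi_1^{-2}=1/2$, so that
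\begin{align*}
    \lim_{L\to\infty}m_L&=\frac{1}{4\pi x^4}\int_{\Omega\cap\mbb{D}}(1-|u|^2)^2du.
\end{align*}
This proves \eqref{eq:frechet}. For $\Omega=\mbb{C}$ the last expression equals $1/(12x^4)$.

It remains to compare $\kappa_V$ with $\kappa_{\max}=\max_j\kappa_j$. Now let $r=N^{-0.22}$ and $\mc{I}=\{j:d_j<r\}$. The following statements hold with high probability.
\begin{enumerate}
\item We have $\kappa_j\leq N^{0.745}$ for all $j\notin\mc{I}$. By Lemma \ref{lem:moment} this fails with probability $O(N^{-0.005})$.
\item We have $|\mc{I}|\leq N^{1/8}$, since $\E|\mc{I}|\leq CNr^4=CN^{0.12}$ by \eqref{eq:rho2}.
\item The eigenvalues indexed by $\mc{I}$ form disjoint pairs, by \eqref{eq:triple}. Different pairs are at distance at least $N^{1/4}$, since by Fischer's inequality and \eqref{eq:rho2} the expected number of exceptions is at most $CNr^4\cdot N^{1/2}r^4=o(1)$.
\end{enumerate}
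By the last two statements and Lemma \ref{lem:bessel}, the absolute row sums of the Gram matrix of $(\mbf{r}_j)_{j\in\mc{I}}$ are at most $2+N^{-1/8}\log N$. This bounds $\|\sum_{j\in\mc{I}}\mbf{r}_j\mbf{r}_j^*\|$. Using the first statement and Lemma \ref{lem:bessel} for the other indices, we obtain
\begin{align*}
    \Big\|\sum_j\kappa_j\mbf{r}_j\mbf{r}_j^*\Big\|&\leq(2+o(1))\kappa_{\max}+8N^{0.745}\log^5N,
\end{align*}
and likewise for the left eigenvectors. By Lemma \ref{lem:det}, with high probability,
\begin{align*}
    2\kappa_{\max}-1\leq\kappa_V(G)\leq(2+o(1))\kappa_{\max}+o(N^{3/4}).
\end{align*}
Since $N^{-3/4}\kappa_{\max}$ has the limiting distribution function $\exp(-1/(12x^4))$, we conclude that $\kappa_V/\kappa_{\max}\to2$ in probability, and \eqref{eq:kappaVlaw} follows. Lemma \ref{lem:bessel} is proven in Section \ref{sec:vectors}, and Lemmas \ref{lem:moment} and \ref{lem:asymp} in Section \ref{sec:kappa}.

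\section{Analysis of $\mbf{r}_j$ and $\mbf{l}_j$}\label{sec:vectors}
Let $T$ be upper triangular with distinct diagonal entries $z_j$. Its left eigenvectors are the row vectors $\mbf{y}_j$ given by
\begin{align}
    y_{jk}=0\quad(k<j),\qquad y_{jj}=1,\qquad y_{jk}=\frac{1}{z_j-z_k}\sum_{l<k}y_{jl}T_{lk}\quad(k>j).\label{eq:recursion}
\end{align}
This recursion was used in \cite{CM,BD} for one or two eigenvectors. We apply it simultaneously to all the eigenvectors in a sparse subset of the spectrum.

\begin{proof}[Proof of Lemma \ref{lem:bessel}]
Since $G^T$ has the same law as $G$, it is enough to prove each bound for one of the two families. If we list $z_i,z_j$ first in Lemma \ref{lem:ginibre}(c), their right eigenvectors are proportional to $\mbf{e}_1$ and $T_{12}\mbf{e}_1+(z_j-z_i)\mbf{e}_2$. Hence $|\mbf{r}_i^*\mbf{r}_j|\leq|T_{12}|/|z_i-z_j|$, and the second claim follows by a union bound.

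We turn to the first claim. As $\rho_N^{(k)}\leq1$, a unit square contains at least $k$ eigenvalues with probability at most $1/k!$. Thus with high probability all eigenvalues satisfy $|z_j|\leq4\sqrt N$ and each square of the integer lattice contains at most $\log N$ of them. Condition on such a spectrum, and number the eigenvalues within each square. Let $L=\lceil\log^2N\rceil$. Put two eigenvalues in the same class if they have the same number and their squares differ by a vector in $L\mbb{Z}^2$. For large $N$ there are at most $2\log^5N$ classes, and each class $I$ satisfies
\begin{align}
    \max_{j\in I}\sum_{k\in I\setminus\{j\}}\frac{1}{|z_j-z_k|^2}&\leq\sum_{q\in\mbb{Z}^2,\,0<|q|\leq N}\frac{4}{L^2|q|^2}\leq\vartheta:=\frac{C}{\log^3N}.\label{eq:sparse}
\end{align}
It suffices to show that for each class, $\|\sum_{j\in I}\mbf{l}_j\mbf{l}_j^*\|\leq4$ except with probability $CNe^{-c\log^{3/2}N}$.

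Let $n=|I|$ and list the eigenvalues in $I$ last. Their left eigenvectors are then those of the lower right $n\times n$ corner of $T$, whose indices we relabel by $1,...,n$. Let $Y_k=(y_{jl})_{j,l\leq k}$. Since $\|\mbf{y}_j\|\geq1$, we have $\|\sum_{j\in I}\mbf{l}_j\mbf{l}_j^*\|\leq\|Y_n\|^2$. By \eqref{eq:recursion}, the $k$-th column of $Y_n-1$ is
\begin{align*}
    \bs\eta_k&=D_kY_{k-1}\mbf{t}_k,\qquad D_k=\diag\left((z_j-z_k)^{-1}\right)_{j<k},\quad\mbf{t}_k=(T_{lk})_{l<k},
\end{align*}
padded with zeros. Consequently
\begin{align}
    \|Y_k\|&\leq1+\Big\|\sum_{l\leq k}\bs\eta_l\bs\eta_l^*\Big\|^{1/2}.\label{eq:Yk}
\end{align}

Given the first $k-1$ columns of the corner, $\bs\eta_k$ is a centred complex Gaussian vector. On the event $\mc{E}_k=\{\|Y_{k-1}\|\leq2\}$, its covariance is at most $4D_kD_k^*$, whose trace is at most $4\vartheta$ by \eqref{eq:sparse}. On this event $\|\bs\eta_k\|^2$ is thus a combination of standard exponential variables with total weight at most $4\vartheta$, and by convexity $\E_{k-1}e^{\|\bs\eta_k\|^2/(8\vartheta)}\leq2$. With $\beta=\log^{-3/2}N$ we get
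\begin{align}
    \P\left(\mc{E}_k\text{ holds and }\|\bs\eta_k\|^2>\beta\text{ for some }k\right)&\leq2Ne^{-\beta/(8\vartheta)}.\label{eq:bad1}
\end{align}
Let $X_k=\bs\eta_k\bs\eta_k^*\,1_{\mc{E}_k}1_{\|\bs\eta_k\|^2\leq\beta}$. By \eqref{eq:sparse} again, $\sum_k\E_{k-1}X_k\leq4\sum_kD_kD_k^*\leq4\vartheta$. Since $X_k^2\leq\beta X_k$, Lemma \ref{lem:freedman} applies to $Z_k=X_k-\E_{k-1}X_k$ with $v=4\beta\vartheta$. Taking $t=1/2$ we find for large $N$
\begin{align}
    \P\Big(\Big\|\sum_kX_k\Big\|>1\Big)&\leq Ne^{-c/\beta}.\label{eq:bad2}
\end{align}
Suppose that neither of the events in \eqref{eq:bad1} and \eqref{eq:bad2} occurs. If $\|Y_l\|\leq2$ for all $l<k$, then $X_l=\bs\eta_l\bs\eta_l^*$ for all $l\leq k$, and \eqref{eq:Yk} gives $\|Y_k\|\leq2$. By induction $\|Y_n\|\leq2$, as required.
\end{proof}

\section{Analysis of $\kappa_j$}\label{sec:kappa}
Let $T$ be as in Lemma \ref{lem:ginibre}(c), let $T_n$ be its upper left $n\times n$ corner, and fix $j\leq n$. We have $P_j=\mbf{x}_j\mbf{y}_j$, where the right eigenvector $\mbf{x}_j$ is supported on the first $j$ coordinates and is determined by $T_j$. By \eqref{eq:recursion}, given the first $l-1$ columns, $y_{jl}$ is Gaussian with variance $|z_j-z_l|^{-2}\sum_{m<l}|y_{jm}|^2$. This gives the product formula of Bourgade and Dubach \cite{BD}:
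\begin{align}
    \kappa_j(T)^2&=\kappa_j(T_n)^2\prod_{l>n}\left(1+\frac{\xi_{jl}}{|z_j-z_l|^2}\right).\label{eq:product}
\end{align}
For each fixed $j$, the $\xi_{jl}$ are independent standard exponential variables conditionally on the eigenvalues and on $T_n$. We will not need their joint law for different $j$.

\begin{proof}[Proof of Lemma \ref{lem:moment}]
Listing $z_j$ first and using \eqref{eq:product} with $n=1$, we see that the conditional expectation of $\kappa_j^5$ given the eigenvalues is $\prod_{l\neq j}(1+f(z_l-z_j))$. Here $1+f(\zeta)=\E(1+\xi/|\zeta|^2)^{5/2}$ for a standard exponential $\xi$, so that $f\geq0$ and
\begin{align*}
    f(\zeta)\leq\frac{5}{2|\zeta|^2}+\frac{C}{|\zeta|^4}\quad(|\zeta|\geq1),\qquad1+f(\zeta)\leq\frac{C}{|\zeta|^5}\quad(|\zeta|\leq1).
\end{align*}
Any conditional density $K_N^{\mbf{w}}(\zeta,\zeta)$ is bounded by $1/\pi$ and has mass at most $N$. Splitting the integral at $|\zeta-z|=\sqrt N$ we find
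\begin{align}
    \int_{|\zeta-z|\geq1}f(\zeta-z)K_N^{\mbf{w}}(\zeta,\zeta)d\zeta&\leq\frac52\log N+C.\label{eq:far}
\end{align}
Conditioning on $z_j=z$ and using \eqref{eq:dpp}, we deduce that the eigenvalues with $d_j\geq1$ contribute at most $CN\cdot N^{5/2}$.

If $r\leq d_j<1$, let $w$ be the nearest neighbour of $z=z_j$. All other eigenvalues $\zeta$ satisfy $|\zeta-z|\geq|w-z|$, so in the product over them we may restrict $f$ to this region. There $|\zeta-w|\leq2|\zeta-z|$, and by \eqref{eq:vanish},
\begin{align*}
    \int_{|w-z|\leq|\zeta-z|\leq1}f(\zeta-z)K_N^{(z,w)}(\zeta,\zeta)d\zeta&\leq C\int_{|\zeta|\leq1}\frac{d\zeta}{|\zeta|}\leq C.
\end{align*}
Conditioning on $z$ and $w$ being eigenvalues and using \eqref{eq:dpp}, \eqref{eq:far} and \eqref{eq:rho2}, we bound the remaining contribution by
\begin{align*}
    CN^{5/2}\int_{r\leq|w-z|<1}\frac{\rho_N^{(2)}(z,w)}{|w-z|^5}dw\,dz&\leq\frac{CN^{7/2}}{r}.\qedhere
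\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:asymp}]
Constants may now depend on $k$, $u_a$ and $\omega_a$. We first determine the eigenvalues near the points $w_a$. Up to conjugation by phases, $K_N(w_a+\zeta,w_b+\zeta')$ equals $\pi^{-1}e^{-(|\zeta|^2+|\zeta'|^2)/2}Q_{ab}(\zeta,\zeta')$, where
\begin{align*}
    Q_{ab}(\zeta,\zeta')&=e^{-\bar w_a\zeta-w_b\bar\zeta'-(|w_a|^2+|w_b|^2)/2}\,e_N\left((w_a+\zeta)\overline{(w_b+\zeta')}\right)
\end{align*}
is entire in $\zeta$ and $\bar\zeta'$. By the Cauchy--Schwarz inequality and \eqref{eq:density}, replacing $e_N$ with the exponential produces an error $O(e^{-cN})$ on compact sets. Since $|w_a-w_b|\geq c\sqrt N$ for $a\neq b$, it follows that $Q_{ab}\to\delta_{ab}e^{\zeta\bar\zeta'}$ locally uniformly, together with all derivatives.

In the determinant $\rho_N^{(2k)}(\mbf{w})$ and the Schur complement $K_N^{\mbf{w}}$, replace evaluation of $Q_{ab}$ at $N^{-1/4}\omega_a$ by the divided difference between this point and zero, in both rows and columns. This extracts the factor $\prod_aN^{-1/2}|\omega_a|^2$ from the determinant and does not change the Schur complement. The divided differences converge to derivatives at zero, so the resulting $2k\times2k$ matrix converges to the identity. This proves \eqref{eq:rho2k}. It also shows that, in the same coordinates, $K_N^{\mbf{w}}$ converges locally uniformly to
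\begin{align*}
    \frac{\delta_{ab}}{\pi}e^{-(|\zeta|^2+|\zeta'|^2)/2}\left(e^{\zeta\bar\zeta'}-1-\zeta\bar\zeta'\right).
\end{align*}
Hence the remaining eigenvalues, centred at $w_1,...,w_k$, converge in distribution to independent copies $\mc{X}_1,...,\mc{X}_k$ of a radially symmetric determinantal process. By Kostlan's theorem \cite[Section 4.7]{HKPV}, the squared moduli of its points are distributed as a family of independent variables $\Gamma_n\sim\textup{Gamma}(n)$, $n\geq3$.

Fix a large $\varrho$, and call the set of eigenvalues within distance $\varrho$ of $w_a$ the $a$-th cluster. Order the spectrum by listing the clusters one after another, each beginning with $w_a,w_a'$, and then the other eigenvalues. Let $n$ be the total size of the clusters, which is tight as $N\to\infty$. We estimate the two factors in \eqref{eq:product} separately.

Consider first $T_n$. It is block upper triangular with diagonal blocks $w_a+B_a$, and the norms of the $B_a$ and of the off-diagonal blocks are tight. For $a\neq b$, the inverse of the map $X\mapsto(w_a+B_a)X-X(w_b+B_b)$ therefore has norm of order $N^{-1/2}$ in probability. Eliminating the off-diagonal blocks successively, we obtain a similarity $S$ between $T_n$ and its block diagonal part such that $\|S-1\|\to0$ in probability. Up to factors tending to one, we can thus compute the condition numbers within the blocks $B_a$, whose entries above the diagonal are independent.

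The first two eigenvalues of $B_a$ are $0$ and $N^{-1/4}\omega_a$. The others are bounded away from zero in probability. Integrating the resolvent over a circle separating the two groups shows that the sum of the first two spectral projections has tight norm. Hence $\kappa_1(B_a)-\kappa_2(B_a)$ is tight. Applying \eqref{eq:product} to $B_a$ with $j=n=1$, we conclude that $N^{-1/2}\kappa_1(B_a)^2$ and $N^{-1/2}\kappa_2(B_a)^2$ converge in distribution, jointly in $a$, to the common limit
\begin{align}
    \frac{\xi_a}{|\omega_a|^2}\Pi_a(\varrho),\qquad\Pi_a(\varrho)=\prod_{\zeta\in\mc{X}_a,\,|\zeta|\leq\varrho}\left(1+\frac{\xi_{a,\zeta}}{|\zeta|^2}\right),\label{eq:near}
\end{align}
where all the exponential variables are independent.

Now let $z_j\in\{w_a,w_a'\}$ and let $\Lambda_j$ be the logarithm of the product in \eqref{eq:product}. For $|\zeta|\geq1$, the variable $\log(1+\xi/|\zeta|^2)$ has mean $|\zeta|^{-2}+O(|\zeta|^{-4})$ and second moment $O(|\zeta|^{-4})$. Conditioning on the eigenvalues and using \eqref{eq:dpp} we get $\textup{Var}\,\Lambda_j\leq C\varrho^{-2}$. The function $K_N(\zeta,\zeta)-K_N^{\mbf{w}}(\zeta,\zeta)$ is non-negative with integral $2k$, so in computing the mean we may replace $K_N^{\mbf{w}}$ by $K_N$ at a cost $O(\varrho^{-2})$. Replacing $z_j$ by $w_a$ and restoring the discs around the other $w_b$ costs $o(1)$. By \eqref{eq:density} we then have
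\begin{align}
    \E\Lambda_j&=\frac1\pi\int_{|\zeta|<\sqrt N,\,|\zeta-w_a|>\varrho}\frac{d\zeta}{|\zeta-w_a|^2}+O(\varrho^{-2})+o(1)\nonumber\\
    &=\log\frac{N(1-|u_a|^2)}{\varrho^2}+O(\varrho^{-2})+o(1).\label{eq:farmean}
\end{align}
In the last step we used polar coordinates centred at $w_a$, and the fact that $w_a$ divides every chord through it into two segments whose lengths have product $N-|w_a|^2$.

In view of \eqref{eq:near}, \eqref{eq:farmean} and the variance bound, the lemma follows on letting $N\to\infty$ and then $\varrho\to\infty$, provided that $\varrho^{-2}\Pi_a(\varrho)\to1/\chi_a$ in distribution. We check this by the beta--gamma identities, as in \cite{BD}. The variable $\Pi_a(\varrho)$ has the law of $\prod(1+\xi_n'/\Gamma_n)$, taken over $n\geq3$ with $\Gamma_n\leq\varrho^2$, where the $\xi_n'$ are independent standard exponential variables. Let $m=\lfloor\varrho^2\rfloor$. We have $\E[\Gamma_n^{-1}1_{\Gamma_n\in J}]=\P(\Gamma_{n-1}\in J)/(n-1)$ for any interval $J$. By Chebyshev's inequality, replacing the condition $\Gamma_n\leq\varrho^2$ with $n\leq m$ therefore changes the logarithm of the product by at most
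\begin{align*}
    C\sum_{n\geq3}\min\left(\frac1n,\frac{1}{(n-m)^2}\right)&=O(\varrho^{-1})
\end{align*}
in $L^1$. Finally, the variables $(1+\xi_n'/\Gamma_n)^{-1}$ are independent with laws $\textup{Beta}(n,1)$. Their product over $3\leq n\leq m$ has law $\textup{Beta}(3,m-2)$, and after multiplication by $m$ it converges to $\textup{Gamma}(3)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGKS2} J.~Banks, J.~Garza-Vargas, A.~Kulkarni and N.~Srivastava. Overlaps, eigenvalue gaps, and pseudospectrum under real Ginibre and absolutely continuous perturbations. arXiv:2005.08930.

\bibitem{BGKS1} J.~Banks, J.~Garza-Vargas, A.~Kulkarni and N.~Srivastava. Pseudospectral shattering, the sign function, and diagonalization in nearly matrix multiplication time. \emph{Found. Comput. Math.} 23, 2023.

\bibitem{BKMS} J.~Banks, A.~Kulkarni, S.~Mukherjee and N.~Srivastava. Gaussian regularization of the pseudospectrum and Davies' conjecture. \emph{Comm. Pure Appl. Math.} 74, 2021.

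\bibitem{BB} G.~Ben Arous and P.~Bourgade. Extreme gaps between eigenvalues of random matrices. \emph{Ann. Probab.} 41, 2013.

\bibitem{BZ} F.~Benaych-Georges and O.~Zeitouni. Eigenvectors of non normal random matrices. \emph{Electron. Commun. Probab.} 23, 2018.

\bibitem{BD} P.~Bourgade and G.~Dubach. The distribution of overlaps between eigenvectors of Ginibre matrices. \emph{Probab. Theory Related Fields} 177, 2020.

\bibitem{CM} J.~T.~Chalker and B.~Mehlig. Eigenvector statistics in non-Hermitian random matrix ensembles. \emph{Phys. Rev. Lett.} 81, 1998.

\bibitem{CEHS} G.~Cipolloni, L.~Erd\H{o}s, J.~Henheik and D.~Schr\"oder. Optimal lower bound on eigenvector overlaps for non-Hermitian random matrices. \emph{J. Funct. Anal.} 287, 2024.

\bibitem{CEX} G.~Cipolloni, L.~Erd\H{o}s and Y.~Xu. Optimal decay of eigenvector overlap for non-Hermitian random matrices. arXiv preprint, 2024.

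\bibitem{Dav} E.~B.~Davies. Approximate diagonalization. \emph{SIAM J. Matrix Anal. Appl.} 29, 2007.

\bibitem{EJ} L.~Erd\H{o}s and H.~C.~Ji. Wegner estimate and upper bound on the eigenvalue condition number of non-Hermitian random matrices. \emph{Comm. Pure Appl. Math.} 77, 2024.

\bibitem{Fyo} Y.~V.~Fyodorov. On statistics of bi-orthogonal eigenvectors in real and complex Ginibre ensembles: combining partial Schur decomposition with supersymmetry. \emph{Comm. Math. Phys.} 363, 2018.

\bibitem{HKPV} J.~B.~Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag. \emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes}. American Mathematical Society, 2009.

\bibitem{JSS} V.~Jain, A.~Sah and M.~Sawhney. On the real Davies' conjecture. \emph{Ann. Probab.} 49, 2021.

\bibitem{MO} A.~Maltsev and M.~Osman. Bulk universality for complex non-Hermitian matrices with independent and identically distributed entries. arXiv preprint, 2023.

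\bibitem{Osm} M.~Osman. Universality for weakly non-Hermitian matrices: bulk limit. arXiv preprint, 2023.

\bibitem{SST} A.~Sankar, D.~A.~Spielman and S.-H.~Teng. Smoothed analysis of the condition numbers and growth factors of matrices. \emph{SIAM J. Matrix Anal. Appl.} 28, 2006.

\bibitem{SJ} D.~Shi and Y.~Jiang. Smallest gaps between eigenvalues of random matrices with complex Ginibre, Wishart and universal unitary ensembles. arXiv:1207.4240.

\bibitem{ST} T.~Shirai and Y.~Takahashi. Random point fields associated with certain Fredholm determinants I: fermion, Poisson and boson point processes. \emph{J. Funct. Anal.} 205, 2003.

\bibitem{Tro} J.~A.~Tropp. Freedman's inequality for matrix martingales. \emph{Electron. Commun. Probab.} 16, 2011.

\end{thebibliography}

\end{document}
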